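# The sign of Lott's formula: monotonicity on surfaces and convex counterexamples to Ecker's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lott computed the derivative of the weighted Gibbons–Hawking–York functional along mean curvature flow in a Ricci flow background. His formula contains a Harnack-type boundary term of indefinite sign. On surfaces we replace it by a sum of squares and a boundary term with no derivatives of curvature. This yields monotonicity without a Harnack inequality. For mean convex flows in $\mathbb R^n$, we show that the functional is always monotone if and only if $n=2$. We also disprove Ecker's entropy conjecture for strictly convex hypersurfaces in every $\mathbb R^n$, $n\ge3$.

## 1. Introduction

Let $g(t)$ be a Ricci flow on an $n$-manifold, $n\ge2$. Let $\Omega_t$, $0\le t<T$, be smooth relatively compact domains whose boundaries move by mean curvature flow. In $\mathbb R^n$, $T$ is the first singular time. We write $\nu$ for the outward normal, and $A$ and $H$ for the second fundamental form and mean curvature, both positive on balls.

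A *conjugate solution* is a positive function $u=e^{-f}$, defined on some time interval $[0,t_0)$, with
$$\partial_tu=-\Delta u+Ru\ \text{ in }\Omega_t,\qquad \partial_\nu f=H\ \text{ on }\partial\Omega_t,\qquad \int_{\Omega_t}u=1 .$$
For such $u$, Lott's functional $I=I_\infty$ and Ecker's version of Perelman's entropy [P] are
$$I=\int_{\Omega_t}(R+|\nabla f|^2)u+2\int_{\partial\Omega_t}Hu,\qquad W=\tau I+\int_{\Omega_t}fu-\frac n2\log(4\pi\tau)-n,$$
where $\tau=a-t>0$.

### Previous results

Lott's main theorem [L, Theorem 1] expresses $dI/dt$ as $2\int|\mathrm{Ric}+\nabla^2f|^2u$ plus the boundary integral of an extension of Hamilton's Harnack expression. Hamilton's inequality [Ha] makes that integral nonnegative for convex *ancient* flows in $\mathbb R^n$. For other convex flows it gives only the lower bound $-t^{-1}\int Hu$.

Lott's work has been extended to other ambient flows [GoH, GHL]. Monotonicity formulas are known on surfaces for a different boundary value problem [CM], and for a redefined entropy [LY].

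Ecker [E] conjectured that, for compact embedded flows in $\mathbb R^n$ with $H>0$ and $a\ge T$, the boundary term in $dW/dt$ is nonnegative, so that $W$ is nondecreasing. Chen and Wang [CW] recently showed that $W$ can decrease for a round ball with $a<T$, and for two disjoint balls with $a=T$. These examples leave open the case of connected hypersurfaces with $a\ge T$. In both of them $I$ increases.

### New results

A superscript $\circ$ denotes the trace-free part of a tensor.

**Theorem 1.** *Let $n=2$, with any Ricci flow background. Put*
$$\alpha=R+\Delta f-\tfrac14|\nabla f|^2,\qquad \beta=\Delta f-\tfrac12|\nabla f|^2,$$
*and, with a dot denoting the arclength derivative along the boundary,*
$$\begin{aligned}\mathcal P_\sigma={}&\int_{\Omega_t}\Big(\big|(\nabla^2f+\tfrac14df\otimes df)^\circ\big|^2+(\alpha-\sigma)^2+\tfrac12(\beta-\sigma)^2+\tfrac1{32}|\nabla f|^4\Big)u\\&+\int_{\partial\Omega_t}H\big(R+\tfrac54H^2+\tfrac14\dot f^2\big)u .\end{aligned}$$
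*Then every conjugate solution satisfies, for every $a$,*
$$\frac{dI}{dt}=\mathcal P_0,\qquad \frac d{dt}\Big(W-\frac12\log\tau\Big)=\tau\,\mathcal P_{1/\tau}.$$
*In particular, both quantities are nondecreasing as long as $H\ge0$ and $R+\frac54H^2\ge0$ on the boundary. No condition on the curvature in the interior is needed.*

For a planar domain, set
$$\lambda(\Omega)=\inf\Big\{\int_\Omega4|\nabla w|^2+2\int_{\partial\Omega}Hw^2:\ \int_\Omega w^2=1\Big\}.$$
This is positive if $\Omega$ is convex.

**Corollary 2.** *Along every curve shortening flow of closed convex curves in $\mathbb R^2$:*

1. *$dI/dt\ge\frac38I^2$, and $\lambda(\Omega_t)$ is increasing.*
2. *$W-\frac12\log\tau$ is nondecreasing for every $a$.*
3. *$W$ is increasing if $a\ge\max\{T,4/\lambda(\Omega_0)\}$.*

**Theorem 3.** *In each case below, there are a mean curvature flow of closed connected embedded hypersurfaces in $\mathbb R^n$, a conjugate solution, and a time interval on which the stated inequalities hold.*

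* **(a)** *For every $n\ge3$: $H>0$, $dI/dt<0$, and $dW/dt<0$ for all sufficiently large $a$.*
* **(b)** *For every $n\ge3$: the hypersurfaces are strictly convex, and $dW/dt<0$ for $a=T$.*
* **(c)** *For all sufficiently large $n$: the hypersurfaces are strictly convex, $dI/dt<0$, and $dW/dt<0$ for all $a\ge T$ simultaneously.*

Corollary 2 and part (a) give the dichotomy stated in the abstract. Parts (b) and (c) show that Ecker's conjecture cannot be repaired by assuming convexity, even together with large $a$.

We do not decide whether $W$ is monotone for convex curves in the whole range $a\ge T$, or whether $I$ is monotone for convex surfaces in $\mathbb R^3$. Like the conjecture, Theorem 3 concerns the functionals along conjugate solutions, not their infima.

## 2. Reduction to a fixed time

Lott's formula has the equivalent form [L, proof of Theorem 2]
$$\frac{dI}{dt}=2\int_{\Omega_t}|\mathrm{Ric}+\nabla^2f|^2u+2\int_{\partial\Omega_t}\langle A,\mathrm{Ric}+\nabla^2f\rangle u. \tag{2.1}$$
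The boundary condition gives $\int(\Delta f-|\nabla f|^2)u=\int_\partial Hu$. Along the trajectories of $-\nabla f$, the measure $u\,dV$ is constant and $df/dt=-\Delta f-R$. Hence
$$\frac{dW}{dt}=\tau\frac{dI}{dt}-M+\frac n{2\tau},\qquad M:=\int_{\Omega_t}(2R+3\Delta f-|\nabla f|^2)u. \tag{2.2}$$

Let $\Omega\subset\mathbb R^n$ be smooth and bounded. Call $f\in C^\infty(\overline\Omega)$ *admissible* if $\partial_\nu f=H$. With $u=e^{-f}$, not necessarily normalized, define
$$Q_s(\Omega,f)=\int_\Omega|\nabla^2f-sg|^2u+\int_{\partial\Omega}\langle A,\nabla^2f-sg\rangle u.$$
Then
$$Q_s=Q_0-sM+ns^2\int_\Omega u,\qquad M=2\int_\Omega|\nabla f|^2u+3\int_{\partial\Omega}Hu. \tag{2.3}$$
So $dI/dt=2Q_0$ and $dW/dt=2\tau Q_{1/(2\tau)}$. The latter identity also appears in [CW].

**Lemma 4.** *Let $f$ be admissible, with $Q_s(\Omega,f)<0$ for all $s$ in a compact set $J$.*

1. *Every domain sufficiently $C^\infty$-close to $\Omega$ has an admissible function with the same property.*
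2. *Suppose $J\subset[0,1/(2T)]$. The flow starting at $\Omega$ has a conjugate solution and a time interval on which $dW/dt<0$ whenever $1/(2a)\in J$. If $0\in J$, then also $dI/dt<0$ there.*

*Proof.* Transport $f$ by a diffeomorphism close to the identity, and add a small function to correct its normal derivative. The quantity $Q_s$ is continuous in $s$, in the domain, and in $f\in C^2$. This proves (1), even on a fixed neighbourhood of $J$.

For (2), apply (1) to $\Omega_{t_0}$ with $t_0$ small. Normalize $u$, and solve the linear Robin problem for $u$ backwards from $t_0$. The terminal value satisfies the boundary condition. The solution is therefore $C^{2,1}$ up to $t_0$ and smooth before $t_0$ [LSU, Ch. IV]. It is positive by the maximum principle. By continuity, the strict inequalities hold for $t$ slightly less than $t_0$. ∎

## 3. Surfaces

**Proof of Theorem 1.** Write $v=\nabla f$, $X=\nabla^2f$ and $p=|v|^2$, and let $e$ be the unit tangent of the boundary. Differentiating $\partial_\nu f=H$, and using the definition of $H$, gives
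$$X(e,\nu)=\dot H-H\dot f,\qquad X(e,e)=\ddot f+H^2 .$$
It follows that
$$(uH\dot f)^{\textstyle\cdot}=u\big(\dot fX(e,\nu)+HX(e,e)-H^3\big). \tag{3.1}$$

As in Reilly's formula [R], consider the field $u((\Delta f)v-Xv)$. Its normal component is $u(HX(e,e)-\dot fX(e,\nu))$. The divergence theorem, the Ricci identity and (3.1) give
$$2\int_\partial HX(e,e)u=\int_\partial H^3u+\int\Big((\Delta f)^2-|X|^2-\tfrac12Rp-p\Delta f+X(v,v)\Big)u. \tag{3.2}$$
The divergence theorem for the field $upv$ gives
$$0=\int_\partial H(H^2+\dot f^2)u-\int\big(2X(v,v)+p\Delta f-p^2\big)u. \tag{3.3}$$

Insert $\mathrm{Ric}=\frac12Rg$ and (3.2) into (2.1), and add one quarter of (3.3). The boundary integral becomes the one in $\mathcal P_0$. The interior integrand becomes $u$ times
$$|X|^2+\tfrac12X(v,v)+(R+\Delta f)^2-\tfrac12Rp-\tfrac54p\Delta f+\tfrac14p^2 .$$
This is the sum of $\frac1{32}p^2$ and the three squares
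$$\begin{aligned}|(X+\tfrac14v\otimes v)^\circ|^2&=|X|^2+\tfrac12X(v,v)-\tfrac12(\Delta f)^2-\tfrac14p\Delta f+\tfrac1{32}p^2,\\ \alpha^2&=(R+\Delta f)^2-\tfrac12Rp-\tfrac12p\Delta f+\tfrac1{16}p^2,\\ \tfrac12\beta^2&=\tfrac12(\Delta f)^2-\tfrac12p\Delta f+\tfrac18p^2 .\end{aligned}$$
Thus $dI/dt=\mathcal P_0$.

Since $M=\int(2\alpha+\beta)u$, we have $\tau\mathcal P_{1/\tau}=\tau\mathcal P_0-M+\frac3{2\tau}$. By (2.2), this equals $dW/dt+\frac1{2\tau}$, which is the second formula. ∎

**Proof of Corollary 2.** Convexity is preserved [GaH], so (2) follows from Theorem 1.

We have $(2\alpha+\beta)^2\le6(\alpha^2+\frac12\beta^2)$, and (2.3) gives $M\ge\frac32I>0$. By Jensen's inequality,
$$\frac{dI}{dt}\ge\frac{M^2}6\ge\frac38I^2 .$$
For the eigenvalue, follow Perelman and take the square of the positive minimizer for $\lambda(\Omega_{t_0})$ as terminal value. It satisfies the boundary condition. Hence $\lambda(\Omega_t)\le I(t)<I(t_0)=\lambda(\Omega_{t_0})$ for $t<t_0$. This proves (1).

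In (3), we have $\tau I\ge4$ at $t=0$. This persists because $(\tau I)'\ge I(\frac38\tau I-1)$. Hence $\tau M\ge6$, and (2.2) gives
$$dW/dt\ge\tau M^2/6-M+1/\tau\ge1/\tau. \qquad ∎$$

*Remark.* The hypothesis $H\ge0$ cannot be dropped. On the planar annulus $1<|x|<L$, the function $f=\log|x|$ is admissible, and $Q_0=-\frac{2\pi}3(1-L^{-3})<0$.

## 4. Proof of Theorem 3(a)

**The domain.** First let $n=3$, with cylindrical coordinates $r,z$. Choose a smooth convex body of revolution $K\subset\{z\ge0\}$ containing the upper unit half-ball. Require its lower boundary over $r\le3$ to be a graph $z=k(r)$, with $k=0$ on $[0,1]$ and $H>0$ over $[2,3]$.

Let $\xi(r)$ be a cutoff equal to $1$ for $r\le2$ and to $0$ near $r=3$. Translate $K$ upwards by $d=\varepsilon\log(2/\varepsilon)$, and replace that graph by
$$z=k(r)+d+\xi(r)\big(\varepsilon\operatorname{arcosh}(r/\varepsilon)-d\big),\qquad \varepsilon\le r\le3 .$$
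Together with its reflection in $z=0$, this surface bounds a smooth dumbbell $\Omega_\varepsilon$ whose neck is an exact catenoid.

For small $\varepsilon$ we have $H\ge0$. Indeed, over $[2,3]$ the perturbation is $O(\varepsilon)$ in $C^2$. Over $r\le2$, $H$ has the sign of $z''+(z'+z'^3)/r$. This vanishes for the catenoid, and does not decrease when the convex nondecreasing function $k$ is added. Away from the origin, the upper half of $\Omega_\varepsilon$ converges smoothly to $K$.

**The function.** Fix a nonzero smooth $V\ge0$, even in $z$, compactly supported in $\operatorname{int}K\setminus\overline B_1$ and its reflection. Let $\psi$ minimize
$$\int_{\Omega_\varepsilon}|\nabla\psi|^2+V(\psi-\operatorname{sgn}z)^2 .$$
Then $\psi$ is smooth, odd in $z$, and harmonic in $B_1\cap\Omega_\varepsilon$. It satisfies $\partial_\nu\psi=0$ and $|\psi|\le1$. Testing with $z/\varepsilon$ truncated to $[-1,1]$ shows that the minimum is $O(\varepsilon)$. Hence $\psi\to1$ in $L^2_{\rm loc}(\operatorname{int}K)$.

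The fixed cone $\mathcal C=\{r<z<1/4\}$ lies in $\Omega_\varepsilon\cap B_{1/2}$. We claim that
$$\int_{\mathcal C}|\nabla\psi|^4\to\infty\qquad(\varepsilon\to0). \tag{4.1}$$
Otherwise, along a subsequence, Morrey's inequality and $\psi(0)=0$ would give $|\psi(x)|\le C|x|^{1/4}$ on $\mathcal C$. This contradicts $\psi\to1$.

Choose an admissible $f_1$ that vanishes in $B_{3/4}$ and is bounded in $C^2$ uniformly in $\varepsilon$. Then
$$f=f_1-\tfrac43\log(2+\psi)$$
is admissible. By local Schauder estimates, $f$ is uniformly bounded in $C^2$ outside $B_{1/4}$.

**The sign.** Use the notation of Section 3. In the interior,
$$\operatorname{div}\big(u(Xv-\beta v)\big)=u\big(|X|^2-\beta(\Delta f-p)\big).$$
On the catenoid, $H=\partial_\nu f=0$. So $X(v,\nu)=-A(v,v)$, and the Codazzi equation gives
$$\operatorname{div}_{\partial\Omega}(uAv)=u\big(\langle A,X\rangle-A(v,v)\big).$$
Integrate both identities over the parts inside $B_{1/2}$. The terms $A(v,v)$ cancel, and the fluxes through $\partial B_{1/2}$ are bounded. In this ball $\Delta f=\frac34p$, so
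$$Q_0(\Omega_\varepsilon,f)=-\frac1{16}\int_{\Omega_\varepsilon\cap B_{1/2}}p^2u+O(1).$$
By (4.1), this is negative for small $\varepsilon$.

Running the flow for a short time makes $H>0$, by the strong maximum principle. Lemma 4(1) then gives a pair $(\Omega,f)$ with $H>0$ and $Q_0<0$.

**Higher dimensions.** For $n\ge4$, take
$$\{(x_1,x_2,y)\in\mathbb R^2\times\mathbb R^{n-2}:(x_1,x_2,|y|-L)\in\Omega\}.$$
The additional principal curvatures are $O(1/L)$, so $H>0$ for large $L$. An $O(1/L)$ correction makes the rotated $f$ admissible. Its $Q_0$, divided by the area of the $(n-3)$-sphere of radius $L$, tends to $Q_0(\Omega,f)<0$.

In every dimension $n\ge3$, we now apply Lemma 4(2) with $J=[0,s_0]$ and $s_0$ small. ∎

## 5. Proof of Theorem 3(b)

We perturb the cylinder $S^1\times\mathbb R^{n-2}$ by Hermite modes, as is usual in the analysis of necks (see [AV]). The quadratic mode supplies convexity, and the cubic mode makes the entropy decrease.

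Write points as $(y,x)\in\mathbb R^2\times\mathbb R^{n-2}$, with $x=(x_1,x')$ and $\rho=|y|^2/2$. Primes on functions denote $\partial/\partial x_1$, and $\mathbb E$ is the standard Gaussian mean in $x_1$. Let $\mathrm{He}_k$ be the monic Hermite polynomials, and put
$$\phi_k=-\delta^{k-2}\mathrm{He}_k(x_1),\qquad \phi=\phi_2+\phi_3+\phi_4,\qquad m_k=\mathbb E\phi_k^2=k!\,\delta^{2k-4}.$$
With $\mathcal L=\Delta_x-x\cdot\nabla_x$, we have
$$\mathcal L\phi_k=-k\phi_k,\qquad \mathbb E\phi_k'^2=km_k,\qquad \mathbb E\phi_k''^2=k(k-1)m_k.$$
Different modes are orthogonal, as are their derivatives of equal order.

Define
$$\Omega=\{\rho<w(x)\},\qquad w=\tfrac12+\varepsilon\phi+\varepsilon^2b-\varepsilon^3|x'|^2,\qquad b=m_2+\tfrac34m_3 .$$
For small $\delta$,
$$\phi''=-\big(2+6\delta x_1+12\delta^2(x_1^2-1)\big)\le-1.$$
So $\Omega$ is smooth, bounded and strictly convex. On it, $|x_1|\le C\varepsilon^{-1/4}$ and $|x'|\le C\varepsilon^{-3/2}$. The flow stays strictly convex and shrinks to a point at time $T$ [Hu]. Throughout, $\varepsilon\to0$ after all other parameters have been fixed.

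**Step 1: $T\le\frac12$.** Put $\vartheta=1-2t$. The polynomial
$$\Phi=\sum_k\vartheta^{k/2}\phi_k(x_1/\sqrt\vartheta)$$
solves $\Phi_t=\Phi''$. For $\eta>0$, let $\Psi$ be the polynomial in $x_1$, of degree at most six, that solves
$$\Psi_t-\Psi''=\eta-\frac{\Phi'^2}{\vartheta+\eta},\qquad \Psi(\cdot,0)=b+\eta,\qquad 0\le t\le\tfrac12 .$$
By Duhamel's formula,
$$\Psi(0,\tfrac12)=b+\tfrac32\eta-\sum_k\frac{km_k}2\int_0^1\frac{\vartheta^{k-1}}{\vartheta+\eta}\,d\vartheta .$$
As $\eta\to0$, this tends to $b-\sum_k\frac{km_k}{2(k-1)}=-\frac23m_4$. Fix $\eta$ so that $\Psi(0,\frac12)<0$.

Let $\bar w=\frac12\vartheta+\varepsilon\Phi+\varepsilon^2\Psi$. Uniformly for $|x_1|\le C\varepsilon^{-1/4}$ and $0\le t\le\frac12$,
$$\bar w',\ \bar w''=o(1),\qquad 2\bar w\le\vartheta+o(1),\qquad |\varepsilon\Psi'|\le C\varepsilon^{1/2}(1+|\Phi'|). \tag{5.1}$$

Initially $\rho-\bar w<0$ on $\partial\Omega_t$. Suppose that it has a first zero at a time $t\le\frac12$. There its gradient is normal, so $\nu_1=\langle\nu,\partial_{x_1}\rangle$ satisfies $\nu_1^2(2\bar w+\bar w'^2)=\bar w'^2$. By (5.1),
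$$(1+\bar w'')\nu_1^2\ge(1-o(1))\frac{\bar w'^2}{\vartheta+\eta/2}\ge\varepsilon^2\Big(\frac{\Phi'^2}{\vartheta+\eta}-o(1)\Big).$$
At that point we therefore have
$$0\le\Big(\frac d{dt}-\Delta_{\partial\Omega_t}\Big)(\rho-\bar w)\le-(\bar w_t-\bar w''+1)-(1+\bar w'')\nu_1^2\le-\varepsilon^2(\eta-o(1)).$$
This is a contradiction, so $\rho<\bar w$ persists.

At $t=\frac12$,
$$\Phi=-(x_1^2+\delta x_1^3+\delta^2x_1^4)\le-\tfrac12(x_1^2+\delta^2x_1^4),\qquad \Psi\le\tfrac12\Psi(0,\tfrac12)+C(x_1^2+x_1^6).$$
Hence $\bar w(\cdot,\frac12)<0$ for $|x_1|\le C\varepsilon^{-1/4}$. As $\rho\ge0$, this forces $T\le\frac12$.

**Step 2: $T\to\frac12$.** Fix a small $\kappa>0$, and put $z=\mu e^{t/\kappa}|x|^2$ with $\mu>0$. Consider the ellipsoids
$$\rho+z=\tfrac12-\kappa-(1+\kappa)t$$
for as long as the right side is at least $2\kappa$. After multiplication by $|\nabla(\rho+z)|$, their inward speed is $1+\kappa+z/\kappa$, and their mean curvature is at most $1+|\nu_x|^2+O(\mu)$.

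Where $z\ge\kappa$, we have $z/\kappa\ge|\nu_x|^2$. Elsewhere $\rho\ge\kappa$, so $|\nu_x|^2=O(\mu)$. For small $\mu$ the ellipsoids are therefore inner barriers. The initial one lies in $\Omega$ for small $\varepsilon$. Thus $\liminf T\ge(\frac12-3\kappa)/(1+\kappa)$, and $\kappa$ is arbitrary.

**Step 3: an admissible function.** Put $D=2w+|\nabla w|^2$. On $\partial\Omega$ we have $\nu=(y,-\nabla w)/\sqrt D$ and
$$\sqrt D\,H=1-\Delta w+\frac{|\nabla w|^2+\nabla^2w(\nabla w,\nabla w)}D .$$
After integration over the circle, the area element is $2\pi\sqrt D\,dx$.

Set $f=\rho+\frac12|x|^2+h$, where $h=\varepsilon\phi_3+(\rho-w)\Gamma(x)$. The condition $\partial_\nu f=H$ is exactly
$$D\Gamma=1-2w-\mathcal Lw+\varepsilon\phi_3'w'+\frac{|\nabla w|^2+\nabla^2w(\nabla w,\nabla w)}D, \tag{5.2}$$
and we take this as the definition of $\Gamma$.

Concavity gives $w(0)\le w+|x||\nabla w|$. Hence $D\ge c\varepsilon^3$ on $\{w\ge0\}$, and $f$ is smooth on $\overline\Omega$. The right side of (5.2) is uniformly bounded there, and $|\rho-w|\le D/2$. So $h$ is uniformly bounded.

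The quantities $|A|$ and $|\nabla^2h|$, the volume and the area are bounded by powers of $1/\varepsilon$. Because of the Gaussian factor in $u$, the region $|x|>\varepsilon^{-1/10}$ contributes less than any power of $\varepsilon$ to the integrals below. In the remaining region we may expand in $\varepsilon$, with remainders of polynomial growth in $x$.

**Step 4: the expansion.** Let $\gamma=-(\mathcal L+2)\phi=\phi_3+2\phi_4$. By (5.2),
$$\Gamma=\varepsilon\gamma+\varepsilon^2(-2b+\phi_3'\phi'+\phi'^2-2\phi\gamma)+O(\varepsilon^3).$$
Put $\sigma=\frac12-\rho$ and $c_n=(2\pi)^{n/2}e^{-1/2}$. We have $\nabla^2f-g=\nabla^2h$ and $h=\varepsilon(\phi_3-\sigma\gamma)+O(\varepsilon^2)$. Up to $O(\varepsilon^3)$, the interior part of $Q_1$ is thus $c_n\varepsilon^2$ times
$$\begin{aligned}\int_0^{1/2}e^\sigma\,\mathbb E\big[2\gamma^2+(2-4\sigma)\gamma'^2+(\phi_3''-\sigma\gamma'')^2\big]d\sigma&=m_3\int_0^{1/2}e^\sigma(14-24\sigma+6\sigma^2)\,d\sigma+C_0m_4\\&=\big(\tfrac{67}2\sqrt e-50\big)m_3+C_0m_4,\end{aligned}$$
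where $C_0$ is an absolute constant.

On vectors tangent to the boundary, $\nabla^2h=\varepsilon\nabla^2\phi_3+\Gamma\sqrt D\,A$. Also $D|A|^2=1+O(\varepsilon^2)$. Consequently
$$\sqrt D\,\langle A,\nabla^2h\rangle=\Gamma-\varepsilon^2\phi''\phi_3''+O(\varepsilon^3),\qquad u=e^{-(1+|x|^2)/2}\big(1-\varepsilon(\phi+\phi_3)+O(\varepsilon^2)\big).$$
The first-order term integrates to zero, since $\mathbb E\gamma=0$. Up to $O(\varepsilon^3)$, the boundary part of $Q_1$ is $c_n\varepsilon^2$ times
$$\begin{aligned}\mathbb E\big[-2b+\phi_3'\phi'+\phi'^2-3\phi\gamma-\phi_3\gamma-\phi''\phi_3''\big]&=-2b+2m_2-4m_3-2m_4\\&=-\tfrac{11}2m_3-2m_4 .\end{aligned}$$
Adding the two parts,
$$Q_1=c_n\varepsilon^2\Big(\frac{67\sqrt e-111}2\,m_3+(C_0-2)m_4\Big)+O(\varepsilon^3).$$
Now $67\sqrt e<67\cdot1.65<111$, while $m_3=6\delta^2$ and $m_4=24\delta^4$. Choosing $\delta$ small and then $\varepsilon$ small gives $Q_1<0$.

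**Step 5: conclusion.** We have
$$Q_s=Q_1-(s-1)\Big(2\int u\,\Delta h+\int_\partial Hu\Big)+n(s-1)^2\int u .$$
The bracket tends to $c_n>0$, and $\int u$ is bounded. By Steps 1 and 2, $s=1/(2T)$ satisfies $s\ge1$ and $s\to1$. Thus $Q_{1/(2T)}\le Q_1<0$ for small $\varepsilon$, and Lemma 4(2) applies. ∎

## 6. Proof of Theorem 3(c)

We construct a weight $e^{-f_0}$ with $|\nabla^2f_0|$ small, and a convex function $Y$ that is an approximate eigenfunction of $\mathcal L=\Delta-\nabla f_0\cdot\nabla$. The domain will be a sublevel set of $Y$. The use of many random directions is inspired by Nazarov's polytopes [N]. The Poisson intensity is of Brown–Resnick type [BR]. All tensor norms are Hilbert–Schmidt norms.

**Step 1: a profile.** Let $d\mu=e^{-2z}dz$ on $\mathbb R$, and let $\|\cdot\|$ be the $L^2(\mu)$ norm. For large $\ell$, let $\mathcal S$ be the space of smooth functions that vanish for $z\le-\ell$ and are affine for $z\ge\ell$. For $\psi\in\mathcal S$ we have $\|\psi\|^2=\int\psi\psi'\,d\mu$, so $\|\psi\|\le\|\psi'\|$.

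Fix a nonzero, nonnegative $\xi\in C_c^\infty(-1,1)$. Define the convex function $\chi\in\mathcal S$ by
$$\chi''=c_\ell\,e^z\xi(z/\ell),$$
with $c_\ell>0$ chosen so that $\|\chi'\|=1$. The function $\omega=\chi'-\chi$ satisfies $\omega''=c_\ell\ell^{-1}e^z\xi'(z/\ell)$. Therefore
$$\|\omega\|\le\|\omega'\|\le\|\omega''\|\le\|\omega'''\|\le C\ell^{-1}\|\chi''\|.$$
Put $\varrho=\chi''-2\chi'+\chi=\omega'-\omega$. As $\ell\to\infty$,
$$\|\chi\|\to1,\qquad\|\chi''\|\to1,\qquad\|\varrho\|+\|\varrho'\|+\|\varrho''\|\to0. \tag{6.1}$$
Until Step 4, $\ell$ is fixed and $n\to\infty$.

**Step 2: a random convex function.** Put $\Lambda=\log n$ and $q_0=n^{7/8}$. Let $(\theta_i,b_i)$ be a Poisson process on $\mathbb R^n\times\mathbb R$ with intensity
$$\Lambda e^{-q_0}\,\mathcal N(0,\mathrm{Id}/n)(d\theta)\;e^{2b}db .$$
Set $z_i(x)=\theta_i\cdot x-b_i$, and call $i$ *active* at $x$ if $z_i(x)\ge-\ell$. For $\psi\in\mathcal S$ define
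$$Y_\psi(x)=\Lambda^{-1/2}\Big(\sum_i\psi(z_i(x))-\Lambda\int\psi\,d\mu\Big),\qquad Y=Y_\chi .$$

By Gaussian concentration for $|\theta|$, the expected number of indices active somewhere in $\overline B_r$ is at most
$$C\Lambda\exp(-q_0+2r+2r^2/n).$$
So the sums are almost surely locally finite, and $Y$ is smooth and convex. It tends to $+\infty$ at infinity, because the $\theta_i$ almost surely positively span $\mathbb R^n$.

Let $\mathcal G$ be the event that no index is active anywhere in $\overline B_{q_0/4}$. By the same bound, its probability tends to $1$. On $\mathcal G$, for large $n$, we have $Y<-2$ on that ball. Convexity then gives $\nabla Y\ne0$ on $\{Y\ge-2\}$.

**Step 3: the weight and the estimates.** Put $q=2|x|^2/n$ and
$$f_0=F(q)+\text{const},\qquad F(q)=\frac{(n/2-1)q}{q_0}+\frac{\Lambda^2}2(q-q_0)^2,\qquad\int_{\mathbb R^n}e^{-f_0}=1 .$$
Choose $x$ with density $e^{-f_0}$, independently of the Poisson process. In this step, every bound or limit of a random variable holds in each $L^p$, $p<\infty$, of the joint law.

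The density of $q$ is proportional to $q^{n/2-1}e^{-F(q)}$. It has mode $q_0$, and its negative logarithm has second derivative at least $\Lambda^2$. Thus $\Lambda(q-q_0)$ is uniformly sub-Gaussian. In particular,
$$\Lambda_x:=\Lambda e^{q-q_0}=\Lambda+O(1),\qquad F'(q)=\frac n{2q_0}\big(1+O(\Lambda n^{-1/8})\big).$$

Complete the square in the Gaussian density of $\theta$. This shows that, given $x$, the $z_i$ form a Poisson process of intensity $\Lambda_x\mu$, and the $\theta_i$ are independent marks with law $\mathcal N(2x/n,\mathrm{Id}/n)$.

There are thus $O(\Lambda)$ active indices, and $x\cdot\theta_i$ has conditional law $\mathcal N(q,q/2)$. Also $|2x/n|^2=2q/n$, $|\nabla q|^2=8q/n$ and $|\nabla^2q|=4/\sqrt n$. It follows that, with maxima over active indices,
$$\max_{i,j}|\theta_i\cdot\theta_j-\delta_{ij}|+\max_i|\theta_i\cdot\nabla f_0-2|+|\nabla^2f_0|+|\nabla^3f_0|=O(n^{-1/10}). \tag{6.2}$$
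This error still tends to zero after multiplication by any power of $\Lambda$.

Given $x$, the mean of $Y_\psi$ is $\Lambda^{-1/2}(\Lambda_x-\Lambda)\int\psi\,d\mu$. For $k\ge2$, its $k$-th cumulant is $\Lambda_x\Lambda^{-k/2}\int\psi^kd\mu$. Hence $Y_\psi$ converges to $\mathcal N(0,\|\psi\|^2)$ in law and in all moments. By (6.2) and the law of large numbers,
$$|\nabla^kY_\psi|^2=\Lambda^{-1}\sum_i\psi^{(k)}(z_i)^2+o(1)\to\|\psi^{(k)}\|^2\qquad(k=1,2). \tag{6.3}$$

Write $[U]=|U|+|\nabla U|+|\nabla^2U|$, evaluated at $x$, and write $U\simeq V$ if $[U-V]\to0$. We have just shown that $[Y_\psi]=O(1)$. Expanding the sums and using (6.2) gives
$$\begin{aligned}N:=|\nabla Y|^2&\simeq\Lambda^{-1}\sum_i\chi'(z_i)^2=1+\Lambda^{-1/2}Y_{\chi'^2}\simeq1,\\ P:=\nabla^2Y(\nabla Y,\nabla Y)&\simeq\Lambda^{-3/2}\sum_i(\chi''\chi'^2)(z_i)\simeq0,\\ \mathcal LY&\simeq\Lambda^{-1/2}\sum_i(\chi''-2\chi')(z_i)=-Y+Y_\varrho .\end{aligned} \tag{6.4}$$
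The last equality uses $\int(\chi''-2\chi')\,d\mu=0$.

We also need $N^{-1}1_{\{|Y|\le2\}}=O(1)$. Put $\sigma^2=\Lambda^{-1}\sum_i\chi'(z_i)^2$. Given $x$ and the $z_i$, the component of $\nabla Y$ orthogonal to $x$ is a centred Gaussian vector with covariance $\sigma^2\mathrm{Id}/n$. It therefore suffices to bound $\sigma^{-2}$.

If $Y\ge-2$ and $n$ is large, then $\sum_i\chi(z_i)\ge\frac\Lambda2\int\chi\,d\mu$. Convexity gives $\chi(z)\le\chi'(z)(z+\ell)_+$. By Cauchy–Schwarz,
$$\sigma^{-2}\le C\Lambda^{-1}\sum_i(z_i+\ell)_+^2=O(1),$$
as required.

Where $\nabla Y\ne0$, define
$$\Gamma=\frac{\mathcal LY}N-\frac P{N^2},\qquad U=\Gamma+Y .$$
By (6.4) and the bound on $N^{-1}$, we have $[U-Y_\varrho]1_{\{|Y|\le2\}}\to0$. Combining this with (6.1), (6.3) and the convergence of moments,
$$\lim_{\ell\to\infty}\limsup_{n\to\infty}\big\|[U]1_{\{|Y|\le2\}}\big\|_{L^p}=0\qquad(p<\infty). \tag{6.5}$$

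**Step 4: the domain and the sign.** Fix $\zeta\in C_c^\infty(-1,1)$ with $\zeta(0)=0$ and $\zeta'(0)=1$. On $\mathcal G$, for $0\le c\le\frac1{10}$, put
$$\Omega^c=\{Y<c\},\qquad f^c=f_0+h,\qquad h=-cY+\sin\big(\zeta(Y-c)\,U\big).$$
The domain $\Omega^c$ is smooth, bounded and convex. On its boundary, $h=-c^2$ and $\nabla h=\Gamma\nabla Y$. Since $H-\partial_\nu f_0=\Gamma|\nabla Y|$, the function $f^c$ is admissible.

Let $\mathbb E$ denote expectation under the joint law. In this step, $o(1)$ refers to the iterated limit in (6.5), and is uniform in $c$.

*Interior term.* On $\Omega^c$ we have $e^{-h}\le3e^{c^2}$. By (6.2), (6.3) and (6.5), $\nabla^2f^c=-c\nabla^2Y+o(1)$ in $L^2$. Hence
$$\mathbb E\Big[1_{\mathcal G}\int_{\Omega^c}|\nabla^2f^c|^2e^{-f^c}\Big]\le3c^2e^{c^2}+o(1).$$

*Boundary term.* Let $B=|\nabla Y|A$, the restriction of $\nabla^2Y$ to the level sets of $Y$. By (6.4), $|\nabla^2Y(\nu,\cdot)|=|\nabla N|/(2\sqrt N)$ tends to zero on $\{|Y|\le2\}$. So $|B|^2=1+o(1)$ there.

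As $h$ is constant on $\partial\Omega^c$, its Hessian restricted to that boundary is $\Gamma B$. The coarea formula gives
$$\begin{aligned}\mathbb E\Big[1_{\mathcal G}\int_0^{1/10}\!\!\int_{\partial\Omega^c}\langle A,\nabla^2f^c\rangle e^{-f^c}\,dc\Big]&=\mathbb E\Big[1_{\mathcal G}1_{\{0<Y<1/10\}}\,e^{Y^2}\big(\langle B,\nabla^2f_0\rangle+\Gamma|B|^2\big)\Big]\\&=-\int_0^{1/10}c\,e^{c^2}\,\frac{e^{-c^2/2}}{\sqrt{2\pi}}\,dc+o(1).\end{aligned}$$
The last step uses $\Gamma=-Y+U$, the estimate (6.5), and the convergence of $Y$ to a standard Gaussian.

The Gaussian density exceeds $\frac13$ on $[0,\frac1{10}]$. Therefore
$$\mathbb E\Big[1_{\mathcal G}\int_0^{1/10}Q_0(\Omega^c,f^c)\,dc\Big]\le\int_0^{1/10}\Big(3c^2-\frac c3\Big)e^{c^2}dc+o(1),$$
and the integral on the right is negative. Fix $\ell$ large. There is then an $\eta>0$ such that, for every large $n$, some configuration in $\mathcal G$ and some $c$ satisfy
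$$Q_0(\Omega^c,f^c)\le-\eta .$$

**Step 5: all scales.** We have $H\ge0$ and $\int_{\Omega^c}e^{-f^c}\le4$. For large $n$, (2.3) therefore gives
$$Q_s\le-\eta+4ns^2<0\qquad\text{for }0\le s\le16n^{-3/4}.$$

Replace $\Omega^c$ by $\{Y+\varepsilon|x|^2<c\}$ with $\varepsilon$ small. This domain is strictly convex and still contains $B_{q_0/4}$. By Lemma 4(1), it has an admissible function with $Q_s<0$ on the same range of $s$.

Comparison with the shrinking ball gives
$$T\ge\frac{(q_0/4)^2}{2(n-1)}\ge\frac{n^{3/4}}{32}.$$
So $Q_s<0$ on all of $[0,1/(2T)]$, and Lemma 4(2) completes the proof. ∎
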